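# Singularities of the Binder Parameter in the Random Language Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Random Language Model is an ensemble of probabilistic context-free grammars with $N$ nonterminal symbols and lognormal weights, whose spread is set by a parameter $\epsilon$. The existence of a phase transition in this model has been tested with the Binder parameter $U$ of the probability of occurrence of a symbol, simulated for $N\le10$. We determine rigorously the large-$N$ exponent of every absolute central moment of order $q\ge2$ of this probability, for every emission probability $p<1$. At fixed $\epsilon$, $U$ tends to zero. In the variable $x=\epsilon\ln N$ it has a sharp transition at $x=1$, with an explicit scaling function. Its growth exponent has further singularities at $x=7/8$, $3/8$ and $1/8$, and at $x=3/10$ if $p<1/2$. The depth of its minimum is $N^{5-\sqrt{17}+o(1)}$ for $p\ge1/2$ and $N^{2+o(1)}$ for $p<1/2$. The difference comes from rare grammars in which one symbol traps an infinite derivation.

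## I. Introduction

A context-free grammar generates a sentence by rewriting symbols along a tree [1]. Once probabilities are assigned to its rules, one can ask which properties of the resulting language are typical. DeGiuli introduced the Random Language Model (RLM) for this purpose and proposed that order emerges in it through a phase transition [2].

Nakaishi and Hukushima [3] reduced the singularities of DeGiuli's order parameter to those of the probability $\pi_A$ that a symbol $A$ occurs. They showed that there is no transition at finite $N$ for emission probability $p=0$, and argued the same for $p>0$. For $N\to\infty$ they relied on the Binder parameter $U$ of $\pi_A$, computed at $p=0$ and $N\le10$. Its dip appeared to move to $\epsilon=0$ and to deepen as a power of $N$.

More recently, Giorlandino, De Giuli and Goldt [4] and De Giuli [5] studied the limit at fixed $x=\epsilon\ln N$, where the RLM is related to the Random Energy Model (REM) [6]. Using a uniform-message ansatz, a semi-annealed approximation and limit theorems for the REM [7], they located the onset of sibling correlations at $x=1$, the end of Gaussian fluctuations at $x=1/2$, and freezing at $x=1/8$. To our knowledge, neither $U$ nor the moments of $\pi_A$ have been obtained in this limit. The difficulty is that $\pi_A$ involves the stationary vector of a nonreversible random Markov chain. Asymptotic uniformity of such vectors is known for a fixed weight distribution with finite variance [8]. Here the distribution broadens with $N$, and rare grammars dominate the moments.

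We solve this problem without approximation. Section II defines the model and the Binder parameter. Section III obtains the exponents of the moments of $\pi_A$ and deduces the behavior of $U$. Section IV summarizes the consequences and limitations. Three appendices prove the technical estimates.

## II. Model and Binder parameter

### A. Random Language Model

We use the normalized model of Ref. [3]. Each node of a derivation emits a terminal symbol with a fixed probability $p\in[0,1)$. Otherwise its symbol $A$ is rewritten as $BC$ with probability

$$M_{ABC}=\frac{e^{\sigma g_{ABC}}}{\sum_{B',C'}e^{\sigma g_{AB'C'}}},\qquad \sigma^2=\frac1{2\epsilon},$$

where the $g_{ABC}$ are independent standard Gaussians. The starting symbol is uniform, as in the simulations of Ref. [3], and the root is conditioned to branch. Terminal weights play no role below.

### B. Binder Parameter

For a given grammar, take the mean fraction of branching nodes that carry $A$, among those up to a maximum depth. Its limit at infinite depth is $\pi_A$. Put

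$$X=N\pi_A,\qquad Y=X-1 .$$

We write $\mathbb E$ and $\Pr$ for the average over grammars, and $\|\cdot\|_q$ for the corresponding $L^q$ norm. By symmetry $\mathbb EY=0$, and the Binder parameter is

$$U=1-\frac{\mathbb EY^4}{3(\mathbb EY^2)^2}.$$

At finite $N$, both moments are integrals of bounded functions against a Gaussian density. They are therefore analytic in $\epsilon$ for every $p$, and singularities require $N\to\infty$.

### C. The Limit $N\to\infty$

Fix any $\epsilon_0>0$. We consider any sequence $\epsilon=\epsilon_N\in(0,\epsilon_0]$ with $\epsilon\ln N\to x\in[0,\infty]$. Fixed $\epsilon$ corresponds to $x=\infty$. It is convenient to use

$$s_N=\frac{\sigma^2}{\ln N}\longrightarrow s=\frac1{2x}.$$

For $s>0$ define

$$\psi=\begin{cases}2/\sqrt s+\sqrt s/2,&s<4,\\ 2,&s\ge4,\end{cases}\qquad I(u)=\frac12\Big(\psi+\frac u{\sqrt s}\Big)^2,\qquad \delta=I(0)-2 .$$

Thus $\delta=(4-s)^2/(8s)$ for $s<4$, and $\delta=0$ for $s\ge4$. For real $q\ge2$ let

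$$\theta_q=\begin{cases}(q-1)(qs/2-2),&s\le 4/(2q-1),\\ -\delta,&\text{otherwise},\end{cases}\qquad \tau_q=\max_{0\le u\le1}\,[qu-I(u)] .$$

At $s=0$ set $\delta=\infty$ and $\tau_q=-\infty$. The $\theta_q$ are the known exponents of the averaged participation ratios of the REM [9]. They satisfy $\theta_q\ge-\delta$, strictly when $s<4/(2q-1)$.

The symbols $\lesssim$ and $\asymp$ hide constants independent of $N$. The number $h>0$ is a small constant, sent to zero after $N\to\infty$. A quantity is *negligible* if it is smaller than every inverse power of $N$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

We use Rosenthal's inequality [10]: for independent centered $\xi_i$ and $q\ge2$,

$$\mathbb E\Big|\sum\xi_i\Big|^q\asymp\Big(\sum\mathbb E\xi_i^2\Big)^{q/2}+\sum\mathbb E|\xi_i|^q,$$

with constants depending only on $q$.

## III. Analysis

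### A. Probability of Occurrence of a Symbol

Following Ref. [3], consider the stochastic matrix

$$P_{AB}=\tfrac12\sum_C(M_{ABC}+M_{ACB}).$$

Let $l_d$ be the number of branching nodes in layer $d$, and let $L=\sum_dl_d$. The law of the tree is invariant under exchanges of left and right children. After averaging over these exchanges, a symbol in layer $d$ is distributed as the chain $P$ after $d$ steps. On an infinite tree, the weight of each fixed layer vanishes as the maximum depth grows. Hence

$$X=\sum_{0\le d\le\infty}f_d\,X^{(d)},\qquad X^{(d)}=(\mathbf 1P^d)_A. \tag{1}$$

Here $\mathbf 1$ is the all-ones row vector and $X^{(\infty)}=\lim_dX^{(d)}$. The weight $f_d$ is the tree average of $(l_d/L)1_{\{L<\infty\}}$, and $f_\infty$ is the probability that $L=\infty$. These weights depend only on $p$ and sum to one.

The sequence $l_d$ is a Galton–Watson process with $\mathrm{Binomial}(2,1-p)$ offspring. So $f_\infty>0$ exactly when $p<1/2$. Such a process dies out after generation $j$ with probability $O(1/j)$ at criticality, and with exponentially small probability otherwise [11]. Therefore

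$$\sum_{j\le d<\infty}f_d\lesssim\frac1{j+1}. \tag{2}$$

Let $K_{BC}=P_{BC}-1/N$. The rows $K_B$ are independent and identically distributed. Each is exchangeable, has mean zero and sums to zero. Consequently $\mathbf 1P^j-\mathbf 1P^{j-1}=\mathbf 1K^j$, and $K^j\to0$. Equation (1) becomes

$$Y=\sum_{j\ge1}F_j\,(\mathbf 1K^j)_A,\qquad F_j=\sum_{j\le d\le\infty}f_d, \tag{3}$$

with $F_1>0$. Our main result is the following.

**Theorem.**

(i) For every $q\ge2$ and $x\in[0,\infty]$, $\ \mathbb E|Y|^q=N^{\zeta_q+o(1)}$, where

$$\zeta_q=\begin{cases}\max\{q\theta_2/2,\ \theta_q\},&p\ge1/2,\\ \max\{q\theta_2/2,\ \theta_q,\ \tau_q\},&p<1/2.\end{cases}$$

(ii) For $x>7/8$ and every $p$,

$$1-U=(1+o(1))\Big(1+\frac{e^{2/\epsilon}}{6N^2}\Big). \tag{4}$$

(iii) For $x>1/2$ and every $p$, $Y/\|Y\|_2$ converges in law to a standard Gaussian.

The three exponents in (i) describe three mechanisms: many small contributions, one unusually strong rule producing $A$, and a trap $A\to AA$. The first two are already present in the first term of Eq. (3), which is proportional to

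$$\eta=\sum_BK_{BA}.$$

Define

$$\mu_q=N\,\mathbb E|K_{BA}|^q,\qquad v=\mu_2,\qquad \kappa_q=(v^{q/2}+\mu_q)^{1/q}.$$

Then $\|\eta\|_q\asymp\kappa_q\lesssim1$. Appendix A proves the following facts about sums of independent variables.

**Lemma 1.**

(a) If $s<4$, then $\kappa_q^q=N^{\max\{q\theta_2/2,\,\theta_q\}+o(1)}$, $\ v=N^{\theta_2+o(1)}$, and
$$\mu_q/v^{q/2}\lesssim N^{\theta_q-q\theta_2/2+o(1)}+N^{1-q/2}.$$

(b) If $0<s<4$ and $h$ is small, then $\Pr(\eta\ge N^{-h})\ge N^{2-I(-h)-o(1)}$.

(c) If $s<4/7$, then $\mathbb E\eta^4/[3(\mathbb E\eta^2)^2]$ equals the right side of Eq. (4).

(d) If $s>0$ and $0\le u\le1$, then $\Pr\big(M_{AAA}\ge1/(1+N^{-u})\big)\ge N^{-I(u)-o(1)}$.

### B. Linearization

To compare $Y$ with $\eta$, we must control all powers of $K$ at once. We do so through determinants, whose coefficients are orthogonal. This idea was used in Ref. [12] to bound spectral radii. By Cramer's rule,

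$$1+\sum_{j\ge1}z^j(\mathbf 1K^j)_A=\frac{\Psi(z)}{\Phi(z)},\qquad \Phi(z)=\det(\mathrm{Id}-zK), \tag{5}$$

where $\Psi(z)$ is the same determinant with row $A$ replaced by $\mathbf 1$. Subtracting column $A$ from the other columns gives

$$\Psi(z)=\det\big[\delta_{BC}-z(K_{BC}-K_{BA})\big]_{B,C\ne A}.$$

In particular, $\Psi$ does not depend on row $A$. Let $\Phi_n$ and $\Psi_n$ be the coefficients of $z^n$. Then $\Phi_0=\Psi_0=1$ and $\Psi_1-\Phi_1=\eta$. Appendix B shows that $v<1/2$, that the $\Psi_n$ are mutually orthogonal, and that

$$\mathbb E\Phi_n^2\le v^n,\qquad \mathbb E\Psi_n^2\le(n+1)v^n\qquad\text{for all }n, \tag{6}$$

$$\|\Phi_n\|_q+\|\Psi_n\|_q\lesssim\kappa_q^{\,n}\qquad\text{for fixed }n,q. \tag{7}$$

**Lemma 2.** Let $s<4$. There are an event $G$ with $\Pr(G^c)\le N^{-\delta+o(1)}$ and a variable $\Xi$ with $\|\Xi\|_q\lesssim\kappa_q^2$ for all $q\ge2$, such that

$$|Y-F_1\eta|\le\frac{2|\eta|}{\ln N}+\Xi\qquad\text{on }G. \tag{8}$$

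At $s=0$, $\delta$ may be replaced by any finite number.

*Proof.* For a large constant $n_0$, let $G$ be the event

$$\sum_{n\ge1}|\Phi_n|\le\frac1{\ln N},\qquad \sum_{n>n_0}|\Psi_n-\Phi_n|\le v .$$

Apply Markov's inequality with Eq. (7) for $n\le n_0$ and with Eq. (6) for $n>n_0$. For any fixed $q'\ge2$,

$$\Pr(G^c)\lesssim(\ln N)^{q'}\kappa_{q'}^{q'}+v^{\,n_0-1}.$$

Since $\theta_2<0$, Lemma 1(a) gives the required bound for large $q'$ and $n_0$.

Equation (5) can be rewritten as

$$\sum_{j\ge2}z^j(\mathbf 1K^j)_A=\frac{\sum_{n\ge2}(\Psi_n-\Phi_n)z^n-\eta z\,(\Phi(z)-1)}{\Phi(z)} .$$

The sum of the absolute values of the coefficients is a submultiplicative norm on power series. On $G$, the norm of $1/\Phi$ is at most 2 for large $N$. Since $F_j\le1$, Eq. (3) gives Eq. (8) with

$$\Xi=2v+2\sum_{n=2}^{n_0}|\Psi_n-\Phi_n| .$$

Its moments are bounded by Eq. (7). ∎

### C. Traps

The event $G^c$ cannot be discarded, because $X$ can be as large as $N$ on it. This happens when the rule $A\to AA$ takes almost all the weight of its row.

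**Lemma 3.** Let $s>0$ and $q\ge2$.

(a) If $p<1/2$, then $\mathbb E|Y|^q\ge N^{\tau_q-o(1)}$.

(b) $\mathbb E[X^q;\,X>N^{3h}]$ is at most $N^{\tau_q+O(h)}$ if $p<1/2$, and is negligible if $p\ge1/2$.

Part (b), proved in Appendix C, shows that no more elaborate structure gives a larger exponent than this simple trap.

*Proof of (a).* The spectral radius of $K$ is less than one, so $\Phi(1)>0$ and $X^{(\infty)}=\Psi(1)/\Phi(1)$. Orthogonality and Eq. (6) give $\mathbb E\Psi(1)=1$ and $\mathbb E\Psi(1)^2\le4$. By the Paley–Zygmund inequality, $\Psi(1)\ge1/2$ with probability at least $1/16$. This event is independent of row $A$.

The determinant $\Phi(1)$ is affine in each row, so $\mathbb E[\Phi(1)\mid K_A]=1-K_{AA}$. Markov's inequality then shows that, given row $A$,

$$X^{(\infty)}\ge\frac1{64(1-K_{AA})}$$

with probability at least $1/32$.

On the event of Lemma 1(d) we have $1-K_{AA}\le2N^{-u}$. Hence, for each $u\in(0,1]$,

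$$\Pr\big(X\ge f_\infty N^u/128\big)\ge N^{-I(u)-o(1)} .$$

Taking the supremum of $qu-I(u)$ proves (a). ∎

### D. Case of $x>1/8$

Here $s<4$.

*Upper bound.* Equation (8) gives $\mathbb E[|Y|^q;G]\lesssim\kappa_q^q$. For $s>0$, Lemma 3(b) gives

$$\mathbb E[|Y|^q;G^c]\le N^{-\delta+O(h)}+1_{\{p<1/2\}}N^{\tau_q+O(h)} . \tag{9}$$

For $s=0$, the bound $|Y|\le N$ makes this contribution smaller than any prescribed power of $N$. Since $-\delta\le\theta_q$, the upper bound in (i) follows.

*Lower bound.* Lemma 3(a) accounts for $\tau_q$. For the other two exponents, Eq. (8) gives

$$\|Y1_G\|_q=(F_1+o(1))\,\|\eta1_G\|_q+O(\kappa_q^2). \tag{10}$$

Suppose first that $s<4/(2q-1)$, so that $\theta_q>-\delta$. Hölder's inequality with large $q'$ gives

$$\mathbb E[|\eta|^q;G^c]\le\|\eta\|_{q'}^q\Pr(G^c)^{1-q/q'}=o(\kappa_q^q).$$

Maximizing $qu-I(u)$ over all real $u$ shows that $\tau_q\le\theta_q-2$, so Eq. (9) is also $o(\kappa_q^q)$. We obtain the sharp relation

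$$\mathbb E|Y|^q=(1+o(1))\,F_1^q\,\mathbb E|\eta|^q,\qquad s<\frac4{2q-1}. \tag{11}$$

Suppose next that $4/(2q-1)\le s<4$. Then $q\theta_2/2\le-\delta=\theta_q$. This is immediate for $s\ge4/3$, and follows from $q\ge(4+s)/(2s)$ for $s<4/3$. Because $2-I(-h)>-\delta$, Lemma 1(b) gives

$$\mathbb E[|\eta|^q;G]\ge N^{-hq}\big[\Pr(\eta\ge N^{-h})-\Pr(G^c)\big]\ge N^{-\delta-hq}.$$

For small $h$ this dominates $\kappa_q^{2q}=N^{-2\delta+o(1)}$. Equation (10) completes the proof of (i) for $s<4$.

Part (ii) follows from Lemma 1(c) and Eq. (11) with $q=2$ and $q=4$.

For (iii) we have $s<1$, so we can choose $q>2$ with $s<2/q$. Then

$$\theta_q-q\theta_2/2=(q-2)(qs/2-1)<0 .$$

Lemma 1(a) therefore verifies Lyapunov's condition for $\eta$. Equations (8) and (11) transfer the central limit theorem from $\eta$ to $Y$.

### E. Case of $x\le1/8$

Here $\theta_q=0$. The upper bound in (i) follows directly from Lemma 3(b). By Lemma 3(a) and Jensen's inequality, it remains only to show that $\mathbb EY^2\ge N^{-o(1)}$.

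By Lemma 1(d) with $u=0$, a given rule takes more than half the weight of its row with probability at least $N^{-2-o(1)}$. These events are disjoint within a row. Hence

$$\Pr(P_{BA}\ge1/4)\ge N^{-1-o(1)},\qquad v\ge N^{-o(1)}.$$

If $p>0$, then $f_1>0$ and $X\ge f_1\sum_BP_{BA}$. With probability at least $N^{-o(1)}$, there are $8/f_1$ or more rows with $P_{BA}\ge1/4$. In that case $Y\ge1$.

If $p=0$, collect $Y$ and $\eta$ for all symbols into vectors. Stationarity gives $\boldsymbol\eta=\boldsymbol Y(\mathrm{Id}-P)$. The squared operator norm of the stochastic matrix $P$ is at most its largest column sum. Each column sum is a sum of independent variables in $[0,1]$ with total mean one, so all are at most $N^h$ w.o.p. Thus $v\le4N^h\,\mathbb EY^2$ up to a negligible term. This completes the proof of the theorem. ∎

### F. Behavior of the Binder Parameter

Part (i) gives

$$1-U=N^{\gamma(x)+o(1)},\qquad \gamma=\zeta_4-2\zeta_2 .$$

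Since $\tau_2\le2-I(0)\le\theta_2$, we always have $\zeta_2=\theta_2$. For the fourth moment, $\theta_4\ge2\theta_2$ exactly when $s\ge1/2$. If $s<6/7$, then $\tau_4\le6s-8<\theta_4$. If $s\ge6/7$, then $\tau_4=4-I(1)$, which exceeds $\theta_4$ exactly when $s>5/3$. Substituting $s=1/(2x)$ gives the following table.

| Range of $x$ | $\gamma(x)$ for $p\ge1/2$ | $\gamma(x)$ for $p<1/2$ |
|---|---|---|
| $x\ge1$ | $0$ | same |
| $7/8\le x\le1$ | $\frac2x-2$ | same |
| $3/8\le x\le7/8$ | $5-4x-\frac{17}{16x}$ | same |
| $3/10\le x\le3/8$ | $4x-1+\frac1{16x}$ | same |
| $1/8\le x\le3/10$ | $4x-1+\frac1{16x}$ | $\frac12-x+\frac1{16x}$ |
| $0\le x\le1/8$ | $0$ | $2-2\sqrt{2x}-x$ |

The function $\gamma$ is continuous on $[0,\infty]$, and the theorem holds along every sequence $\epsilon_N$. The convergence of $\ln(1-U)/\ln N$ is therefore uniform over $0<\epsilon\le\epsilon_0$. The slope of $\gamma$ jumps at $x=1$, and also at $x=3/10$ when $p<1/2$. Its second derivative jumps at $x=7/8$, $3/8$ and $1/8$.

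*The transition at $x=1$.* By Eq. (4), $U\to0$ for every $x>1$, and in particular at every fixed $\epsilon$. The table shows that $U\to-\infty$ for $1/8<x<1$. In the window $1/\epsilon=\ln N+y$,

$$U\longrightarrow-\tfrac16e^{2y}.$$

The width of the transition in $x$ is thus of order $1/\ln N$. Its position coincides with the sibling threshold of Ref. [4], but the mechanism differs. There, a sum of $N$ weights loses its Gaussian limit. Here, a sum of order $N^2$ weights acquires a large fourth cumulant, while its limit law stays Gaussian down to $x=1/2$.

*The dip.* For every $p$, $\gamma$ has a strict local maximum at $x=\sqrt{17}/8$. Hence $U$ has a local minimum with

$$\epsilon^*=\frac{\sqrt{17}+o(1)}{8\ln N},\qquad U^*=-N^{5-\sqrt{17}+o(1)} .$$

For $p\ge1/2$ this is the global minimum over $0<\epsilon\le\epsilon_0$. For $p<1/2$, which includes the case simulated in Ref. [3], traps produce a much deeper one:

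$$\inf_{0<\epsilon\le\epsilon_0}U=-N^{2+o(1)} .$$

This depth is reached only when $\epsilon\ln N\to0$.

## IV. Conclusion

We have determined the large-$N$ exponents of the moments of $\pi_A$ for all emission probabilities. The results prove the numerical conclusion of Ref. [3] that the Binder parameter has no singularity at fixed $\epsilon$, and they give the exponent of its dip. They also show that the same quantity has sharp transitions on the scale $\epsilon\sim1/\ln N$. To our knowledge, the thresholds $7/8$, $3/8$ and $3/10$ of $U$ have not been identified before. Moreover, the percolation threshold $p=1/2$ is coupled to the weights: for $x<3/10$ the exponent $\gamma$ jumps there, by an amount that depends on $x$.

The singularities of $U$ above $x=1/8$ are properties of ensemble moments and are driven by rare events. A typical symbol still has $N\pi_A\to1$ throughout $x>1/8$, because $\zeta_2<0$ there. A large negative Binder parameter therefore does not by itself indicate order in a typical grammar.

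Outside $x>7/8$ we have found exponents but not prefactors. For $p<1/2$ we have located the global minimum only to the accuracy $\epsilon=o(1/\ln N)$. Whether its position decreases as a power of $N$, as the simulations of Ref. [3] suggest, remains open.

## Appendix A: Statistics of a single row

Fix a row $B$ and index its rules by $i=(C,C')$. Put

$$w_i=N^{-2}e^{\sigma g_i-\sigma^2/2},\qquad Z=\sum_iw_i,\qquad M_i=w_i/Z,\qquad \bar w_i=\min(w_i,1).$$

Then $K_{BA}=\sum_ia_iM_i$, where $a_i=\frac12(\delta_{CA}+\delta_{C'A})-1/N$. We call the $2N-1$ indices containing $A$ the *cross*. Directly,

$$\sum a_i=0,\qquad \sum a_i^2=\frac{N-1}2,\qquad \sum a_i^4=(1+o(1))\frac N8,\qquad \sum|a_i|^q\lesssim N .$$

Under the measure tilted by $w^r$, $\ln w$ is Gaussian with mean $[(r-\frac12)s_N-2]\ln N$ and variance $s_N\ln N$. Taking $r=1$, for $s<4$ and small $h$, the sum $Z'=\sum_iw_i1_{\{w_i\le N^{-h}\}}$ has mean $1-o(1)$. Its terms and its variance are at most $N^{-h}$. Bernstein's inequality gives

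$$Z'=1+o(1),\quad\text{and hence }Z\ge1/2,\qquad\text{w.o.p.} \tag{A1}$$

**Proof of Lemma 1(a).** Setting $g=t\sqrt{\ln N}$, Laplace's method gives the exponent of $N^2\mathbb E\bar w^q$ as

$$\max_t\Big[2-\frac{t^2}2+q\min\Big(0,\ t\sqrt s-2-\frac s2\Big)\Big]=\theta_q .$$

The maximum is at $t=\min(q\sqrt s,\psi)$. It therefore suffices to prove

$$N^2\mathbb E\bar w^q\lesssim\mu_q\lesssim N^2\mathbb E\bar w^q+N^{1-q/2}\big(N^2\mathbb E\bar w^2\big)^{q/2}. \tag{A2}$$

When $Z\ge1/2$,

$$|K_{BA}|\le2\Big|\sum a_i\bar w_i\Big|+1_{\{w_i>1\text{ for some }i\text{ in the cross}\}}+\frac1N1_{\{\max_iw_i>1\}} .$$

The first sum is centered because $\sum a_i=0$. Rosenthal's inequality and $\Pr(w>1)\le\mathbb E\bar w^q$ give the upper bound in Eq. (A2).

For the lower bound, pair the index $(A,C)$ with $(C,C)$ for each $C\ne A$. Swapping the two weights in each pair independently with probability $1/2$ preserves the law of the row. After these swaps, $K_{BA}$ is a term independent of the swaps plus a sum $\frac14\sum\pm(M_i-M_j)$ with independent signs. Since $q\ge2$,

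$$\mathbb E|K_{BA}|^q\ge4^{-q}(N-1)\,\mathbb E|M_i-M_j|^q .$$

Suppose that $g_i\ge0$, that $g_j\le-1$, and that the other weights sum to at most 2. These three events are independent, and the last has probability at least $1/2$. On their intersection, $M_i-M_j\ge(1-e^{-\sigma})\bar w_i/4$. Since $\sigma$ is bounded below and $\mathbb E[\bar w^q;g\ge0]\ge\frac12\mathbb E\bar w^q$, the lower bound follows.

**Proof of Lemma 1(b).** Put $t=N^{-h}$. Suppose some weight in the cross exceeds $24t$ and the weights outside the cross sum to at most 2. Then $P_{BA}\ge4t$, so $K_{BA}\ge2t$. Since $\Pr(w\ge24t)=N^{-I(-h)+o(1)}$ and $I(-h)>2$ for small $h$,

$$\Pr(K_{BA}\ge2t)\ge N^{1-I(-h)-o(1)} .$$

For small $h$ we also have $v=o(t^2)$. By Chebyshev's inequality, with probability $1-o(1)$ all other entries of column $A$ are below $2t$ and their sum is at least $-t$. Summing the resulting disjoint events over $B$ proves (b).

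**Proof of Lemma 1(c).** Let $S=\sum a_iw_i=\sum a_i(w_i-\mathbb Ew)$, so that $K_{BA}=S/Z$. Let $q\in\{2,4\}$. Because $s<4/7$, the tilted Gaussian law above shows that, for small $h$,

$$N^2\Pr(w>N^{-h})\to0,\qquad \mathbb E[w^q;\,w>N^{-h}]=o(\mathbb Ew^q).$$

By Eq. (A1), w.o.p.

$$|K_{BA}-S|\le|S|\big(o(1)+1_{\{\max_iw_i>N^{-h}\}}\big).$$

The exceptional event contributes negligibly, since the moments of $S$ are polynomially bounded. Separating the $i$th term of $S$ from the others gives

$$\sum_i\mathbb E[|S|^q;\,w_i>N^{-h}]\lesssim\sum_i|a_i|^q\,\mathbb E[w^q;\,w>N^{-h}]+N^2\Pr(w>N^{-h})\,\mathbb E|S|^q .$$

As $\sigma$ is bounded below, $\mathbb E|S|^q\gtrsim\sum|a_i|^q\,\mathbb Ew^q$. The right side is therefore $o(\mathbb E|S|^q)$, and $\|K_{BA}-S\|_q=o(\|S\|_q)$.

Let $\eta_0$ be the sum of the variables $S$ over all $N$ rows. Rosenthal's inequality now gives $\|\eta-\eta_0\|_q=o(\|\eta_0\|_q)$. Cumulants add, so the excess kurtosis of $\eta_0$ is

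$$\frac{\sum a_i^4}{N(\sum a_i^2)^2}\big(e^{4\sigma^2}+2e^{3\sigma^2}+3e^{2\sigma^2}-6\big)=(1+o(1))\frac{e^{4\sigma^2}}{2N^2}+o(1),$$

where the bracket is the excess kurtosis of a lognormal variable. Since $4\sigma^2=2/\epsilon$, this proves (c).

**Proof of Lemma 1(d).** Put $\ell=\sqrt{\ln N}$. Let $\Sigma$ be the sum of $e^{\sigma g_i}$ over any fixed set containing at least half the rules of a row. We use two standard REM estimates, valid for $0<s\le\infty$:

$$\ln\Sigma\ge\sigma\ell(\psi-h)\quad\text{w.o.p.},\qquad \Pr\big(\ln\Sigma\le\sigma\ell(\psi+h)\big)\ge\tfrac12 . \tag{A3}$$

For the first, take $t=\min(\sqrt s,2-h/2)$. The number of indices with $g_i\ge t\ell$ is binomial with mean $N^{2-t^2/2-o(1)}$, and it exceeds half its mean w.o.p. These terms alone give the bound. For the second, take $\alpha=\min(1,2/\sqrt{s_N})$ and apply Markov's inequality to $\mathbb E\Sigma^\alpha\le N^2e^{\alpha^2\sigma^2/2}$.

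Now let $\Sigma$ include all rules of row $A$ except $A\to AA$. The event $g_{AAA}\ge\ell(\psi+h+u/\sqrt{s_N})$ is independent of $\Sigma$ and has probability $N^{-I(u)+O(h)}$. Together with the second event in Eq. (A3), it implies $e^{\sigma g_{AAA}}\ge N^u\Sigma$. This proves (d).

## Appendix B: Moments of the determinants

**Second moments.** The row $P_B$ is the average of the left and right marginals of $M_{B\cdot\cdot}$. Relabeling only the right children preserves the law, so the mean scalar product of these marginals is $1/N$. Hence

$$v+\frac1N=\mathbb E\sum_CP_{BC}^2\le\frac12+\frac1{2N}, \tag{B1}$$

and $v<1/2$. Exchangeability and the zero row sum give

$$\mathbb EK_{BC}K_{BC'}=\frac v{N-1}\Big(\delta_{CC'}-\frac1N\Big).$$

Up to sign, $\Phi_n$ and $\Psi_n$ are sums of principal minors of size $n$. Minors with different index sets are orthogonal, because some centered row appears in only one of them.

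A square matrix with $n$ i.i.d. rows of second-moment matrix $\Gamma$ has mean squared determinant $n!\det\Gamma$. The relevant values of $\det\Gamma$ are $(\frac v{N-1})^n(1-\frac nN)$ for $\Phi$ and $(\frac v{N-1})^n(n+1)$ for $\Psi$. Counting the index sets gives

$$\mathbb E\Phi_n^2=v^n\prod_{j=1}^n\frac{N-j}{N-1},\qquad \mathbb E\Psi_n^2=(n+1)\,\mathbb E\Phi_n^2 .$$

This proves Eq. (6).

**Higher moments.** Write $|y|$ for the Euclidean norm of a vector. For fixed $y$, we first show that

$$\mathbb E|K_B\cdot y|^q\lesssim(\mu_q/N)\,|y|^q . \tag{B2}$$

For a maximal matching of the symbols, consider the sum of $(K_{BC}-K_{BC'})(y_C-y_{C'})$ over its pairs. Its average over all maximal matchings is $\lambda\,K_B\cdot y$ with $\lambda\ge1$. For a fixed matching, exchangeability allows the terms to be multiplied by independent signs. The Khintchine and Minkowski inequalities then bound the $L^q$ norm of the sum by a constant times $\|K_{BC}\|_q|y|$. This proves Eq. (B2).

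Let $V$ be a set of rows, and let $y_B$ and $y$ be random vectors independent of those rows. Conditioning on the vectors, Eq. (B2) and Rosenthal's inequality give

$$\Big\|\sum_{B\in V}K_B\cdot y_B\Big\|_q\lesssim\kappa_q\max_B\big\||y_B|\big\|_q . \tag{B3}$$

Taking $y_B=\pm y$ with independent signs gives also

$$\Big\|\Big(\sum_{B\in V}(K_B\cdot y)^2\Big)^{1/2}\Big\|_q\lesssim\kappa_q\big\||y|\big\|_q . \tag{B4}$$

Let $e_B$ be the unit vectors. Put $e'_B=e_B$ for $\Phi$, and $e'_B=e_B-e_A$ for $\Psi$, where $A$ is omitted from all sums. Each coefficient of order $n$ is a linear combination, over permutations $\omega$ of $\{1,\dots,n\}$, of the sums

$$\sum_{B_1,\dots,B_n\text{ distinct}}\ \prod_iK_{B_i}\cdot e'_{B_{\omega(i)}} .$$

We decouple these by the usual random partition [13]. Assign the symbols independently and uniformly to classes $V_1,\dots,V_n$. The sum above is $n^n$ times the average of the sum restricted to $B_i\in V_i$. For a fixed partition, the restricted sum factorizes into independent factors, one for each cycle of $\omega$.

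Consider the cycle $(1,\dots,m)$. For fixed $B_1$, define

$$y^{(m)}=e'_{B_1},\qquad y^{(i-1)}=\sum_{B\in V_i}(K_B\cdot y^{(i)})\,e'_B\qquad(i=m,\dots,2).$$

The vector $y^{(i)}$ depends only on the rows in $V_{i+1},\dots,V_m$. By Eqs. (B3) and (B4), each step multiplies the $L^q$ norm of $|y^{(i)}|$ by $O(\kappa_q)$. The cycle factor is $\sum_{B_1\in V_1}K_{B_1}\cdot y^{(1)}$, so its norm is $O(\kappa_q^m)$ by Eq. (B3). Multiplying over cycles proves Eq. (7).

## Appendix C: Upper bound on the probability of occurrence

We prove Lemma 3(b) by exploring the grammar with several walks, a method used for sparse chains in Ref. [14]. To prevent traps from obstructing the argument, we measure time by the number of distinct symbols visited.

For a fixed grammar, let $\mathsf P_C$ and $\mathsf E_C$ refer to the chain $P$ started at $C$. Let $H\ge0$ be its hitting time of $A$. Put $R=\lceil\ln^2N\rceil$ and $t_0=0$. Let $t_{i+1}$ be the first time at which the walk has visited $R$ distinct symbols since time $t_i$. We claim that w.o.p.

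$$\sum_C\mathsf P_C(H\le t_1)\le N^h,\qquad \max_C\mathsf P_C\big(A\text{ is visited during }[t_1,t_2]\big)\le N^{h-1}. \tag{C1}$$

**Exploration.** Fix an integer $k$. Run $k$ walks one after another in the same grammar, each until its time $t_2$, and average over the grammar. To generate them, give every symbol $B$ a stack of independent draws from $P_B$, used on successive departures from $B$. After averaging, different stacks are independent and each is invariant under relabeling of its entries.

Call a directed edge *new* when it is first used. Given the past, and given that the next edge from $B$ is new, its endpoint is uniform among the symbols not yet reached from $B$. Call a new edge *closing* if it ends at $A$ or at a previously visited symbol.

At most $2kR$ symbols are visited. There are thus at most $(2kR)^2$ new edges, each closing with conditional probability $O(R/N)$. Consequently,

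$$\Pr(\text{at least }k\text{ closing edges})\lesssim(R^3/N)^k . \tag{C2}$$

A walk that uses a new edge and then reaches $A$ contains a closing edge. Indeed, its last new edge before that arrival ends either at $A$ or at the tail of an edge already used.

**First bound in Eq. (C1).** Start the walks at independent uniform symbols, and count each start as a new edge. If all $k$ walks reach $A$, there are at least $k$ closing edges. By Eq. (C2), the $k$th moment of $\sum_C\mathsf P_C(H\le t_1)$ is $O(R^{3k})$. Markov's inequality with arbitrarily large $k$ proves the bound.

**Second bound in Eq. (C1).** Start all walks at $C$, and suppose that each visits $A$ during its interval $[t_1,t_2]$. If there are fewer than $k$ closing edges, some walk uses no new edge up to its time $t_1$. We show that this has negligible probability.

In that case the graph of used edges is connected and has at most $k-1$ more edges than a spanning tree. All its vertices except at most $k$ have an outgoing edge. Hence at most $2k-2$ vertices have two or more outgoing edges.

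List the symbols $B_1,\dots,B_R$ of the exceptional walk in order of first visit. Suppose $j<R$ and $B_j$ has only one outgoing edge. An earlier walk has used that edge, so the first two draws in the stack of $B_j$ agree. They point either to $B_{j+1}$ or to one of $B_1,\dots,B_j$. The second alternative occurs at most $k-1$ times, since each occurrence adds an edge to the first-entry tree of the walk.

For large $N$ there is therefore a chain of at least $R/(4k)$ distinct symbols, each of whose stacks begins with two copies of the next symbol. By Eq. (B1) and the independence of the stacks, such a chain exists with probability at most $N(3/4)^{R/(4k)}$, which is negligible.

The $k$th moment of the probability in question is thus $O((R^3/N)^k)$. Markov's inequality and a union bound over $C$ complete the proof of Eq. (C1).

**Bound on $X$.** Assume Eq. (C1). Since $t_m\ge m$, the strong Markov property at the times $t_i$ gives

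$$\mathsf P_C(H\le m)\le\mathsf P_C(H\le t_1)+mN^{h-1}. \tag{C3}$$

Summing over $C$ yields $X^{(d)}\le N^h(d+1)$. Also $X^{(d)}\le N$. By Eq. (2),

$$\sum_{d<\infty}f_dX^{(d)}\le N^h\sum_{j<N}\ \sum_{j\le d<\infty}f_d\lesssim N^h\ln N . \tag{C4}$$

This proves Lemma 3(b) for $p\ge1/2$.

For the stationary term, define

$$\mathcal N=\{C:\mathsf P_C(H\le t_1)>1/4\},\qquad \Delta=\sum_{(B,C)\notin\mathcal N\times\mathcal N}M_{ABC}.$$

The set $\mathcal N$ does not depend on row $A$, and Eq. (C1) gives $|\mathcal N|\le4N^h$. Taking $m=\lfloor N^{1-h}/4\rfloor$ in Eq. (C3) shows that $\mathsf E_CH\ge N^{1-h}/8$ for $C\notin\mathcal N$. The stationary probability of $A$ is the inverse of its mean return time, so

$$\frac N{X^{(\infty)}}=1+\sum_CP_{AC}\,\mathsf E_CH\ge\frac\Delta2\cdot\frac{N^{1-h}}8 .$$

Thus, w.o.p.,

$$X^{(\infty)}\le\min\big(N,\ 16N^h/\Delta\big). \tag{C5}$$

It remains to bound the lower tail of $\Delta$. Condition on all rows other than $A$, with $|\mathcal N|\le4N^h$. Let $\Sigma$ be the sum of $e^{\sigma g_{ABC}}$ outside $\mathcal N\times\mathcal N$. If $\Delta\le N^{-u}$ with $h\le u\le1$, one of the at most $16N^{2h}$ weights inside $\mathcal N\times\mathcal N$ exceeds $N^{u-3h}\Sigma$. The first estimate in Eq. (A3) and a union bound give

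$$\Pr(\Delta\le N^{-u})\le N^{-I(u)+O(h)} . \tag{C6}$$

By Eqs. (C4) and (C5), outside an event of negligible probability, $X>N^{3h}$ implies

$$\Delta\le N^{-h},\qquad X\le32N^h\min(N,1/\Delta).$$

Divide the range $[h,1]$ of $u=\ln\min(N,1/\Delta)/\ln N$ into intervals of length at most $h$. By Eq. (C6), the interval starting at $u$ contributes at most $N^{qu-I(u)+O(h)}$ to $\mathbb E[X^q;X>N^{3h}]$. Summing over these finitely many intervals proves Lemma 3(b). ∎
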